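\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\POP}{\mathrm{POP}}

\title{Share an Edge and Mixing Pays:\\ The Price of Purity in Structured Technologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much a principal gains by inducing a \emph{mixed} equilibrium, instead of a pure one, in a team of agents with hidden efforts. Babaioff, Feldman, and Nisan called this ratio the \emph{price of purity} and conjectured that it is bounded by a constant. The conjecture is known to fail for arbitrary success functions. We settle it for the setting that motivated the model, where each agent performs an independent task and the project succeeds according to a monotone Boolean function of the tasks, such as the connectivity of a network. We prove a dichotomy. If the minimal winning sets of tasks are pairwise disjoint, then even correlated equilibria gain a factor of at most $4$. For every other function the price of purity is unbounded, and this already happens in a network with three edges. Then, we consider networks of $n$ identical agents, and we show that their worst-case price of purity is $n^{(1\pm o(1))n}$.
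\end{abstract}

\section{Introduction}\label{sec:intro}

Contracts for teams of agents have become a central topic in algorithmic game theory. In the classical setting~\citep{holmstrom82}, a principal observes the outcome of a joint project, but not the efforts that produced it. In this work, we consider the \emph{combinatorial agency} model of \citet{bfnw12}, where each agent decides whether to work or to shirk and is paid only if the project succeeds. Its motivating application is routing. Each agent controls an edge of a network, effort makes the edge more reliable, and the principal only sees whether the source is connected to the sink. More generally, in a \emph{structured technology}, the outcome is a monotone Boolean function of the outcomes of independent tasks.

Most of the literature assumes that the principal induces a pure Nash equilibrium~\citep{bfnw12,emek12,defk23}. \citet{bfn10} observe that this is not without loss: with two parallel edges, it can be strictly better to let both agents shirk with a small probability. They call the largest gain from mixing the \emph{price of purity}. They show that there is no gain when efforts are complements, they bound the gain for several families, including two agents and parallel edges with identical agents, and they conjecture that a universal constant bounds it.

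The closest work to ours is that of \citet{defk25}, who classify success functions by their returns to scale. They prove a constant bound for submodular and XOS functions, even against coarse correlated equilibria, and they show that correlation does not help with supermodular functions and binary actions. They also show that the gap can grow with the number of agents for subadditive functions, and that it is unbounded for general ones. Thus, the conjecture is false in its most general form.

These results leave structured technologies unresolved. A network with both series and parallel connections is, in general, neither subadditive nor supermodular, so the positive results do not apply. The negative ones use success functions designed for the purpose. To the best of our knowledge, it was not known whether the conjecture holds for networks, with or without identical agents.

\subsubsection*{Original Contributions}

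We determine, for every monotone Boolean function, whether its price of purity is bounded. The answer depends only on its \emph{minterms}, which are the minimal sets of tasks whose success guarantees that of the project.

First, we show that the price of purity is unbounded as soon as two minterms intersect. We reduce every such function to one of two functions of three variables. For each of the two, we exhibit a technology in which the cheapest way to obtain any useful effort is a mixed equilibrium.

Then, we show that, if the minterms are pairwise disjoint, pure equilibria lose a factor of at most $4$, even against correlated equilibria. As a result, a network has a bounded price of purity if and only if it is a union of internally disjoint source-sink paths.

Finally, we consider identical agents, with the same cost, whose tasks succeed with probability $\gamma$ without effort and $1-\gamma$ with effort. The conjecture fails here as well, and we find the exact growth exponent: over networks with $n$ edges, the worst price of purity is $n^{(1\pm o(1))n}$. The lower bound uses a series-parallel network and $\gamma=\Theta(\log^2 n/n)$. The upper bound follows from the fact that, for $\gamma\le 1/(10n)$, the price of purity of any network is at most $10/9$.\footnote{The proofs that are sketched or omitted in the main text are given in full in Appendices~\ref{app:overlap}, \ref{app:disjoint}, and~\ref{app:identical}.}

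\section{Preliminaries}\label{sec:prelim}

In this section, we recall the model of \citet{bfnw12} and \citet{bfn10}, and we fix the notation.

\subsection{Structured Technologies}

Let $N=\{1,\dots,n\}$ be the set of agents. We identify subsets of $N$ with their indicator vectors. A \emph{structure} is a monotone function $h:\{0,1\}^N\to\{0,1\}$ that depends on all its variables. A \emph{minterm} is an inclusion-minimal set $B$ with $h(B)=1$. Every agent belongs to some minterm.

A \emph{network} is an undirected multigraph with a source and a sink, in which every edge lies on a simple source-sink path. Its structure has one agent per edge and takes the value $1$ on the edge sets that connect the two terminals. Its minterms are the simple source-sink paths.

\begin{definition}\label{def:tech}
A \emph{technology} is a tuple $\T=(h,\gamma,\delta,c)$, where $h$ is a structure and, for every $i\in N$, $0<\gamma_i<\delta_i<1$ and $c_i>0$. The task of agent $i$ succeeds with probability $\delta_i$ if she works, which costs her $c_i$, and with probability $\gamma_i$ if she shirks. Given the efforts, tasks are independent. The project succeeds if $h(X)=1$, where $X$ is the set of successful tasks.
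\end{definition}

An \emph{effort profile} $q\in[0,1]^N$ specifies the probability with which each agent works, independently of the others. Its \emph{support} is the set of agents with $q_i>0$. A pure profile is identified with the set $S\subseteq N$ of working agents. Under $q$, task $i$ succeeds with probability $\pi_i(q)=\gamma_i+q_i(\delta_i-\gamma_i)$. We write $t(q)$ for the probability that the project succeeds.

Task $i$ is \emph{pivotal} at $X$ if $h(X\cup\{i\})\ne h(X\setminus\{i\})$. We write $I_i(q)$ for the probability of this event, which is multilinear in the $\pi_j$ and does not depend on $\pi_i$. By working instead of shirking, agent $i$ raises the probability of success by
\[
\Delta_i(q)=(\delta_i-\gamma_i)\,I_i(q)>0 .
\]

\subsection{Contracts and Their Equilibria}

The principal has value $v>0$ for success. A \emph{contract} is a vector $p\in\mathbb{R}^N_{\ge0}$, where $p_i$ is paid to agent $i$ upon success. Agent $i$ gains $p_i\Delta_i(q)-c_i$ from working instead of shirking. Hence, the cheapest contract under which $q$ is a Nash equilibrium pays $c_i/\Delta_i(q)$ to each agent in the support and nothing to the others. We call its total the \emph{price} of $q$. The price and the resulting utility of the principal are
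\begin{equation}\label{eq:price}
P(q)=\sum_{i:\,q_i>0}\frac{c_i}{\Delta_i(q)},\qquad U(q)=t(q)\,\bigl(v-P(q)\bigr).
\end{equation}

A distribution $\mu$ over subsets of $N$ is a \emph{correlated equilibrium}~\citep{aumann74} under $p$ if, for every $i\in N$,
\begin{equation}\label{eq:ce}
\sum_{S\ni i}\mu(S)\bigl(p_i\Delta_i(S)-c_i\bigr)\;\ge\;0\;\ge\;\sum_{S\not\ni i}\mu(S)\bigl(p_i\Delta_i(S)-c_i\bigr).
\end{equation}
It gives the principal the utility $(v-\sum_i p_i)\sum_S\mu(S)t(S)$. Since agents have two actions, correlated and coarse correlated equilibria coincide.

\section{The Price of Purity of a Structure}\label{sec:main}

We denote by $\OPT^{\textsc p}(v)$, $\OPT^{\textsc m}(v)$, and $\OPT^{\textsc c}(v)$ the supremum of the principal's utility over all contracts and their pure, mixed, and correlated equilibria, respectively.

\begin{definition}\label{def:pop}
The \emph{price of purity} of a technology $\T$ and its \emph{correlated} variant are
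\[
\POP(\T)=\sup_{v>0}\frac{\OPT^{\textsc m}(v)}{\OPT^{\textsc p}(v)},\qquad
\POP^{\textsc c}(\T)=\sup_{v>0}\frac{\OPT^{\textsc c}(v)}{\OPT^{\textsc p}(v)}.
\]
For a structure $h$, we let $\POP(h)$ and $\POP^{\textsc c}(h)$ be their suprema over all technologies with structure $h$.
\end{definition}

Paying nobody yields $v\,t(\varnothing)$, and no contract yields more than $v$. Thus,
\begin{equation}\label{eq:trivial}
1\le\POP(\T)\le\POP^{\textsc c}(\T)\le 1/t(\varnothing).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:dichotomy}
Let $h$ be a structure. If the minterms of $h$ are pairwise disjoint, then $\POP(h)\le\POP^{\textsc c}(h)\le4$. Otherwise, $\POP(h)=\POP^{\textsc c}(h)=\infty$.
\end{theorem}

The two cases are proved in Sections~\ref{sec:disjoint} and~\ref{sec:overlap}, respectively. For networks, the condition is topological.

\begin{corollary}\label{cor:networks}
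The structure of a network has price of purity at most $4$ if its simple source-sink paths are internally vertex-disjoint. Otherwise, its price of purity is unbounded.
\end{corollary}

\begin{proof}
Distinct internally vertex-disjoint paths share no edge. Conversely, suppose that two paths $A$ and $B$ share an internal vertex but no edge. Let $w$ be the first vertex of $A$ after the source that lies on $B$. Following $A$ up to $w$ and then $B$ gives a simple source-sink path that differs from $A$ and shares an edge with it.
\end{proof}

The next example shows where the gain comes from.

\begin{example}\label{ex:gate}
Consider an edge $x$ in series with two parallel edges $y$ and $z$. For the moment, we allow boundary probabilities, and we take
\[
\gamma=(0,0,0),\qquad \delta=(1,4/5,4/5),\qquad c=(300,4,4).
\]
Agent $x$ is expensive, so the principal wants her to be pivotal as often as possible. This calls for employing both $y$ and $z$. However, each of these is pivotal only when the other fails, and thus they become cheaper if they sometimes shirk. Table~\ref{tab:prices}~(Left) lists all the pure profiles that can succeed, together with the mixed profile $q=(1,15/16,15/16)$. For $v=361$, no pure profile gives the principal a positive utility, while $q$ does.
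\end{example}

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
Profile & $p_x$ & $p_y$ & $p_z$ & Price\\
\midrule
$\{x,y\}$ & $375$ & $5$ & $0$ & $380$\\
$\{x,z\}$ & $375$ & $0$ & $5$ & $380$\\
$\{x,y,z\}$ & $312.5$ & $25$ & $25$ & $362.5$\\
$(1,\frac{15}{16},\frac{15}{16})$ & $320$ & $20$ & $20$ & $360$\\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}{lcccc}
\toprule
Profile & $p_x$ & $p_y$ & $p_z$ & Price\\
\midrule
$\{x,y\}$ & $9$ & $864$ & $0$ & $873$\\
$\{x,z\}$ & $36$ & $0$ & $3888$ & $3924$\\
$\{y,z\}$ & $0$ & $384$ & $432$ & $816$\\
$\{x,y,z\}$ & $12$ & $\frac{3456}{11}$ & $486$ & $812+\frac{2}{11}$\\
$(\frac{9}{10},1,1)$ & $12$ & $320$ & $480$ & $812$\\
\bottomrule
\end{tabular}
\caption{Cheapest contracts in two degenerate technologies. \emph{Left}: $x\wedge(y\vee z)$, with the parameters of Example~\ref{ex:gate}. \emph{Right}: majority of $x,y,z$, with the parameters in the proof of Proposition~\ref{prop:overlap}.}
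\label{tab:prices}
\end{table}

\section{On Structures with Overlapping Minterms}\label{sec:overlap}

We show that the phenomenon of Example~\ref{ex:gate} occurs in every structure with two intersecting minterms. There are two steps: passing from boundary parameters to proper technologies, and finding a small obstruction inside $h$.

A \emph{degenerate technology} is defined as in Definition~\ref{def:tech}, except that we only require $0\le\gamma_i\le\delta_i\le1$. In Eq.~\eqref{eq:price}, we read $c_i/0$ as $+\infty$.

\begin{lemma}\label{lem:limit}
Suppose that a degenerate technology with structure $h$ has a profile $q$ such that $t(q)>0$ and $P(q)<P(S)$ for every pure profile $S$ with $t(S)>0$. Then, $\POP(h)=\infty$.
\end{lemma}

\begin{proof}
Fix $v$ such that $P(q)<v<P(S)$ for all $S$ with $t(S)>0$. Take a sequence of technologies with the same structure and costs that converges to the degenerate one. For any fixed profile, $t$ and the $\Delta_i$ are polynomials in the parameters. Therefore, $t$ converges, and $P$ converges in $[0,\infty]$.

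The utility of $q$ tends to $t(q)(v-P(q))>0$. If $t(S)>0$ in the limit, then the utility of $S$ is eventually negative. If $t(S)=0$ in the limit, then its utility is at most $v\,t(S)$, which tends to $0$. There are finitely many pure profiles, so $\OPT^{\textsc p}(v)\to0$, while $\OPT^{\textsc m}(v)$ stays bounded away from $0$.
\end{proof}

A \emph{restriction} of $h$ is a function obtained by fixing some variables to constants.

\begin{lemma}\label{lem:restriction}
If $h$ has two distinct intersecting minterms, then some restriction of $h$ to three variables $x,y,z$ is either $x\wedge(y\vee z)$ or the majority of $x,y,z$.
\end{lemma}

\begin{prop}\label{prop:overlap}
If $h$ has two distinct intersecting minterms, then $\POP(h)=\infty$.
\end{prop}

\begin{proof}
Take the restriction given by Lemma~\ref{lem:restriction}. For each fixed variable $i$, set $c_i=1$ and let $\gamma_i=\delta_i$ be the constant to which it is fixed. Any profile in which such an agent works has infinite price. It remains to choose the parameters of $x,y,z$ so that Lemma~\ref{lem:limit} applies.

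For $x\wedge(y\vee z)$, we use the parameters of Example~\ref{ex:gate}. Here,
\[
I_x=1-(1-\pi_y)(1-\pi_z),\qquad I_y=\pi_x(1-\pi_z),\qquad I_z=\pi_x(1-\pi_y).
\]
The mixed profile has $\pi=(1,3/4,3/4)$, and the prices are those in Table~\ref{tab:prices}~(Left).

For the majority, we take
\[
\gamma=(0,0,0),\qquad \delta=(1/9,1,1/4),\qquad c=(1,96,108).
\]
Here, $I_x=\pi_y(1-\pi_z)+\pi_z(1-\pi_y)$, and symmetrically for $y$ and $z$. A pure profile can succeed only if at least two agents work. The mixed profile $q=(9/10,1,1)$ has $\pi=(1/10,1,1/4)$, and hence $I=(3/4,\,3/10,\,9/10)$. The prices are those in Table~\ref{tab:prices}~(Right).

In both cases, the mixed profile succeeds with positive probability and is strictly cheaper than every pure profile that does so.
\end{proof}

\begin{remark}
Three agents are necessary, since a structure with at most two agents has disjoint minterms.
\end{remark}

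\section{Disjoint Minterms and Correlated Equilibria}\label{sec:disjoint}

We now consider structures in which several disjoint groups attempt the project independently, and a group succeeds when all its tasks do. Efforts are complements within a group and substitutes across groups. The following result implies the first case of Theorem~\ref{thm:dichotomy}, and it says more: the pure equilibrium does not need a larger budget.

\begin{prop}\label{prop:disjoint}
Consider a technology whose minterms are pairwise disjoint. For every contract $p$ and every correlated equilibrium $\mu$ under $p$, there is a pure profile $S^*$ such that
\[
P(S^*)\le\sum_{i\in N}p_i\qquad\text{and}\qquad t(S^*)\ge\frac14\sum_{S}\mu(S)\,t(S).
\]
\end{prop}

\begin{proof}[Proof sketch]
Call an agent active if she works with positive probability under $\mu$. Her incentives are strongest when all the active agents of her group work and all other agents shirk. Thus, $p$ suffices to make the active agents of any one group work. If one group provides a quarter of the attainable increase in the probability of success, we employ that group alone. Otherwise, we add groups in order of cost-effectiveness until a quarter is reached. The chosen groups receive at most half of the total payment, and they weaken each other's incentives by a factor of at most $2$.
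\end{proof}

Giving up a constant fraction of the reward in order to restore incentives is an idea that we take from the work on XOS functions of \citet{defk23,defk25}. Here it is applied to groups, since the success function need not be subadditive in the individual agents.

\section{The Price of Purity with Identical Agents}\label{sec:identical}

The technologies of Section~\ref{sec:overlap} use unequal costs and nearly degenerate probabilities. We show that large gains do not depend on any heterogeneity. We say that agents are \emph{identical} if, for some $\gamma\in(0,1/2)$, we have $c_i=1$, $\gamma_i=\gamma$, and $\delta_i=1-\gamma$ for all $i\in N$.

\begin{theorem}\label{thm:identical}
The supremum of $\POP(\T)$ over networks with $n$ identical agents is at most $(10n)^n$ and at least $n^{(1-o(1))n}$. The lower bound holds for series-parallel networks.
\end{theorem}

\subsection{The Lower Bound}

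\begin{prop}\label{prop:lower}
There are series-parallel networks with $n$ identical agents whose price of purity is at least $n^{(1-o(1))n}$.
\end{prop}

\begin{proof}[Proof sketch]
We put in series $m\approx n/\ln n$ pairs of parallel edges and $n-2m$ single edges, and we set $\gamma=8\ln m/m$. With one worker per pair, the pairs fail too often. With two workers per pair, each worker is pivotal with probability at most $\gamma$, which makes them too expensive. If instead each agent of a pair fails with probability $1/\sqrt m$, then all the pairs succeed with constant probability and at a moderate cost. For a suitable $v$, this mixed profile is profitable, while the best pure profile is the one in which nobody works.
\end{proof}

\subsection{The Upper Bound}

By Eq.~\eqref{eq:trivial}, the price of purity is at most $\gamma^{-n}$. Hence, only small values of $\gamma$ need an argument. The key fact is that, when the noise is small, no monotone function makes its agents pivotal more often than the conjunction does.

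\begin{lemma}\label{lem:influence}
Let $g$ be a monotone Boolean function of $s\ge1$ independent bits, each equal to $1$ with a probability in $[\gamma,1-\gamma]$, where $s\gamma\le1/4$. Then, the probabilities that the bits are pivotal sum to at most $s(1-\gamma)^{s-1}$.
\end{lemma}

As a result, employing more agents than there are edges in a shortest path never lowers the price. This leads to the following bound.

\begin{prop}\label{prop:small}
Consider a technology $\T$ with $n$ identical agents. Then, $\POP(\T)\le10/9$ in each of the following cases:
\begin{enumerate}
\item[(a)] the structure is that of a network and $\gamma\le1/(10n)$;
\item[(b)] the structure is arbitrary and $\gamma\le1/(10n^2)$.
\end{enumerate}
\end{prop}

Theorem~\ref{thm:identical} follows from Proposition~\ref{prop:lower}, Proposition~\ref{prop:small}(a), and the bound $\gamma^{-n}$. Using case (b) instead, we obtain:

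\begin{corollary}
The supremum of $\POP(\T)$ over all technologies with $n$ identical agents is at most $(10n^2)^n$, and thus it is $2^{\Theta(n\log n)}$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

We have characterized the structures for which restricting the principal to pure equilibria costs only a constant factor. They are the disjunctions of conjunctions on disjoint sets of agents, and for them the restriction is harmless even with respect to correlated equilibria. In any other structure, including a network in which two routes share a single edge, the restriction can remove almost all of the principal's utility. Therefore, approximation guarantees for such technologies that are proved against the best pure equilibrium do not carry over to the best equilibrium.

Two quantitative questions remain. We do not claim that the constant $4$ is optimal. Moreover, with identical agents and structures that are not networks, the worst case lies between $n^{(1-o(1))n}$ and $n^{(2+o(1))n}$, and we have not determined its exponent.

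\begin{thebibliography}{9}

\bibitem[Aumann(1974)]{aumann74}
R.~J. Aumann.
\newblock Subjectivity and correlation in randomized strategies.
\newblock \emph{Journal of Mathematical Economics}, 1(1):67--96, 1974.

\bibitem[Babaioff et~al.(2010)]{bfn10}
M.~Babaioff, M.~Feldman, and N.~Nisan.
\newblock Mixed strategies in combinatorial agency.
\newblock \emph{Journal of Artificial Intelligence Research}, 38:339--369, 2010. Preliminary version in WINE 2006.

\bibitem[Babaioff et~al.(2012)]{bfnw12}
M.~Babaioff, M.~Feldman, N.~Nisan, and E.~Winter.
\newblock Combinatorial agency.
\newblock \emph{Journal of Economic Theory}, 147(3):999--1034, 2012.

\bibitem[D\"utting et~al.(2023)]{defk23}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
\newblock Multi-agent contracts.
\newblock In \emph{STOC}, 2023.

\bibitem[D\"utting et~al.(2025)]{defk25}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
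\newblock Black-box lifting and robustness theorems for multi-agent contracts.
\newblock arXiv:2511.19358, 2025.

\bibitem[Emek and Feldman(2012)]{emek12}
Y.~Emek and M.~Feldman.
\newblock Computing optimal contracts in combinatorial agencies.
\newblock \emph{Theoretical Computer Science}, 452:56--74, 2012.

\bibitem[Holmstr\"om(1982)]{holmstrom82}
B.~Holmstr\"om.
\newblock Moral hazard in teams.
\newblock \emph{The Bell Journal of Economics}, 13(2):324--340, 1982.

\end{thebibliography}

\appendix

\section{Omitted Proofs for Section~\ref{sec:overlap}}\label{app:overlap}

\begin{proof}[Proof of Lemma~\ref{lem:restriction}]
Among the restrictions of $h$ that have two distinct intersecting minterms, let $g$ be one with the fewest variables. We use two facts. First, fixing a variable to $0$ preserves the minterms that do not contain it. Hence, any two distinct intersecting minterms of $g$ together cover all its variables. Second, if $A$ is a minterm and $w\in A$ is fixed to $1$, then $A\setminus\{w\}$ is a minterm of the resulting function.

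Let $A$ and $B$ be distinct intersecting minterms of $g$. If they shared two variables, fixing one of these to $1$ would contradict the choice of $g$. Thus, $A\cap B=\{x\}$ for some $x$. Both $A\setminus B$ and $B\setminus A$ are non-empty, since neither minterm contains the other.

Suppose that $A\setminus B$ contains two distinct variables $w$ and $w'$, and fix $w$ to $1$. The resulting function has the minterm $A\setminus\{w\}$ and some minterm $B'\subseteq B$. These are distinct, as $w'\notin B$. By the choice of $g$ they are disjoint, so $x\notin B'$. Since $g(B'\cup\{w\})=1$, there is a minterm $C\subseteq B'\cup\{w\}$ of $g$. It is not contained in $\{w\}$, which is a proper subset of $A$, and so it intersects $B$. It differs from $B$, because $x\notin C$. However, $w'\notin B\cup C$, which contradicts the first fact.

Therefore, $|A\setminus B|=1$, and by symmetry $|B\setminus A|=1$. So $g$ has three variables $x,y,z$ and the minterms $\{x,y\}$ and $\{x,z\}$. The only other possible minterm is $\{y,z\}$. If it is absent, then $g=x\wedge(y\vee z)$, and otherwise $g$ is the majority.
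\end{proof}

\section{Omitted Proofs for Section~\ref{sec:disjoint}}\label{app:disjoint}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
The minterms $B_1,\dots,B_m$ partition $N$. For a pure profile $S$, let $s_j(S)=\prod_{l\in B_j}\pi_l(S)\in(0,1)$. Then, $t(S)=1-\prod_j(1-s_j(S))$ and, for $i\in B_j$,
\begin{equation}\label{eq:delta}
\Delta_i(S)=(\delta_i-\gamma_i)\prod_{l\in B_j\setminus\{i\}}\pi_l(S)\ \prod_{k\ne j}\bigl(1-s_k(S)\bigr).
\end{equation}
Let $A$ be the set of agents who work with positive probability under $\mu$. Let $A_j=A\cap B_j$ and $M=\{j: A_j\neq\varnothing\}$. By monotonicity, $\sum_S\mu(S)t(S)\le t(A)$. If $A=\varnothing$, we take $S^*=\varnothing$, so we assume that $M\ne\varnothing$.

\emph{Prices of unions of groups.} By Eq.~\eqref{eq:delta}, $\Delta_i(S)\le\Delta_i(A_j)$ for all $i\in A_j$ and $S\subseteq A$. The first inequality in Eq.~\eqref{eq:ce} then gives
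\begin{equation}\label{eq:alone}
p_i\ge c_i/\Delta_i(A_j)\qquad\text{for all } i\in A_j .
\end{equation}
For $j\in M$, define
\[
W_j=\sum_{i\in A_j}p_i,\qquad \lambda_j=\ln\frac{1-s_j(\varnothing)}{1-s_j(A)}>0 .
\]
For $J\subseteq M$, let $A_J=\bigcup_{j\in J}A_j$, let $W(J)$ and $\lambda(J)$ be the sums of $W_j$ and $\lambda_j$ over $J$, and let $\rho(J)=1-e^{-\lambda(J)}$. If $i\in A_j$ and $j\in J$, then Eq.~\eqref{eq:delta} yields $\Delta_i(A_J)=\Delta_i(A_j)\,e^{-\lambda(J\setminus\{j\})}$. Together with Eq.~\eqref{eq:alone}, this implies
\begin{equation}\label{eq:union}
P(A_J)\le\sum_{j\in J}W_j\,e^{\lambda(J\setminus\{j\})}.
\end{equation}
Moreover, $t(A_J)=t(\varnothing)+(1-t(\varnothing))\rho(J)$, and hence $t(A_J)\ge t(A)\,\rho(J)/\rho(M)$. It is therefore enough to find $J$ with $\rho(J)\ge\rho(M)/4$ and $P(A_J)\le W(M)$, and to take $S^*=A_J$.

\emph{Choice of the groups.} If $\rho(\{j\})\ge\rho(M)/4$ for some $j$, then $J=\{j\}$ works, by Eq.~\eqref{eq:union}. Otherwise, sort $M$ by non-decreasing $W_j/\lambda_j$, and let $J$ be the shortest prefix with $\rho(J)\ge\rho(M)/4$. Since $\rho$ is subadditive, we have $\rho(J)<\rho(M)/2<1/2$. In particular, $e^{\lambda(J)}<2$. By the sorting, and since $(1-e^{-\lambda})/\lambda$ is decreasing in $\lambda$,
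\[
W(J)\le W(M)\,\frac{\lambda(J)}{\lambda(M)}\le W(M)\,\frac{\rho(J)}{\rho(M)}\le\frac{W(M)}2 .
\]
Eq.~\eqref{eq:union} now gives $P(A_J)\le2W(J)\le W(M)$, as required.
\end{proof}

To deduce $\POP^{\textsc c}(h)\le4$, note that a contract with $\sum_ip_i\ge v$ gives the principal no positive utility. For any other contract, $U(S^*)$ is at least a quarter of her utility under $\mu$.

\section{Omitted Proofs for Section~\ref{sec:identical}}\label{app:identical}

Throughout this section, agents are identical and $D=1-2\gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let
\[
m=\lfloor n/\ln n\rfloor,\quad \ell=n-2m,\quad \gamma=\frac{8\ln m}{m},\quad \varphi=m^{-1/2},\quad V=48\,m^{3/2},\quad v=\frac{V}{(1-\gamma)^{\ell}} .
\]
For $n$ large enough, we have
\[
0\le\ell\le m^{3/2},\qquad \gamma\le1/4,\qquad \gamma<\varphi<1-\gamma,\qquad V\gamma\le m/2,\qquad V<m^2 .
\]
The network is a series of $\ell+m$ \emph{links}, of which $\ell$ are single edges and $m$ are pairs of parallel edges.

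Given a profile, let $t_j$ be the probability that link $j$ is connected. For an agent $i$ of link $j$, let $\Delta_i'$ be the increase in $t_j$ due to her effort. Then, $t=\prod_jt_j$ and $\Delta_i=\Delta_i'\,t/t_j$. It follows that
\[
U=v\prod_jt_j-\sum_jE_j,\qquad\text{where}\quad E_j=t_j\sum_{i\in\text{link }j:\ q_i>0}\frac1{\Delta_i'} .
\]
The term $E_j$ depends only on the behavior within link $j$. Table~\ref{tab:links} reports its values, and the bounds that follow from $\gamma\le1/4$.

\begin{table}[h]
\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Link and behavior & $t_j$ & $E_j$ & Bounds\\
\midrule
Single edge, shirks & $\gamma$ & $0$ & \\
Single edge, works & $1-\gamma$ & $(1-\gamma)/D$ & $1\le E_j\le2$\\
Pair, nobody works & $\gamma(2-\gamma)$ & $0$ & $t_j\le1-\gamma/2$\\
Pair, one works & $1-\gamma(1-\gamma)$ & $t_j/(D(1-\gamma))$ & $t_j\le1-\gamma/2$, \ $E_j\ge1$\\
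Pair, both work & $1-\gamma^2$ & $2t_j/(D\gamma)$ & $E_j\ge1/\gamma$\\
Pair, each fails with probability $\varphi$ & $1-1/m$ & $2t_j/(D\varphi)$ & $E_j\le4\sqrt m$\\
\bottomrule
\end{tabular}}
\caption{Success probabilities and expected payments of the links.}
\label{tab:links}
\end{table}

\emph{Mixed profile.} Let the agents of the single edges work, and let each agent of a pair mix so that her task fails with probability $\varphi$. This is possible because $\gamma<\varphi<1-\gamma$. The utility is at least
\[
V(1-1/m)^m-2\ell-4m^{3/2}\ \ge\ V/4-6m^{3/2}\ =\ V/8 .
\]

\emph{Pure profiles.} Consider a pure profile $S\ne\varnothing$. Its expected payment $\sum_jE_j$ is at least $1$. Its expected value $v\,t(S)$ is at most $V$ times the product of the $t_j$ over the pairs. If both agents work in at least $m/2$ pairs, then the expected payment is at least $m/(2\gamma)\ge V$. Otherwise,
\[
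v\,t(S)\le V(1-\gamma/2)^{m/2}\le Ve^{-\gamma m/4}=V/m^2<1 .
\]
In both cases, $U(S)\le0$. Hence,
\[
\OPT^{\textsc p}(v)=v\,t(\varnothing)=V\Bigl(\frac{\gamma}{1-\gamma}\Bigr)^{\ell}\bigl(\gamma(2-\gamma)\bigr)^m\le V(2\gamma)^{n-m}.
\]
The price of purity is thus at least $\frac18\bigl(\frac{m}{16\ln m}\bigr)^{n-m}=n^{(1-o(1))n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
The sum is multilinear in the probabilities of the bits, so we may assume that each of these is $\gamma$ or $1-\gamma$. The random input is then obtained from a fixed vector $x$ by flipping each bit independently with probability $\gamma$. Replacing $g(x)$ with $1-g(\mathbf 1-x)$ and complementing all the bits preserves both monotonicity and pivotality. Thus, we may also assume that $g(x)=1$.

Let $C$ be the set of bits that are pivotal at $x$. By monotonicity, they are all equal to $1$ in $x$. Let $\sigma=|C|$, $d=s-\sigma$, and $\eta=s\gamma$. A bit outside $C$ can be pivotal only if some other bit is flipped, which has probability at most $\eta$. Now, take $i\in C$. If no bit outside $C$ is flipped and some bit of $C\setminus\{i\}$ is flipped, then $g$ equals $0$ whatever the value of bit $i$. Hence, bit $i$ is pivotal with probability at most $(1-\gamma)^{\sigma-1}+d\gamma$.

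Writing $F(j)=j(1-\gamma)^{j-1}$, the sum is therefore at most $F(\sigma)+\sigma d\gamma+d\eta\le F(\sigma)+2d\eta$. We have $F(1)-F(0)=1$ and, for $1\le j<s$,
\[
F(j+1)-F(j)=(1-\gamma)^{j-1}\bigl(1-(j+1)\gamma\bigr)\ge(1-\eta)^2\ge2\eta ,
\]
where the last step uses $\eta\le1/4$. We conclude that $F(\sigma)+2d\eta\le F(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $\eta=n\gamma$, so that $\eta\le1/10$ in both cases. For a profile $q$, let
\[
R(q)=D\cdot P(q)=\sum_{i:\,q_i>0}1/I_i(q).
\]
Let $B$ be a minterm of minimum size $k$. We first prove that
\begin{equation}\label{eq:short}
R(B)\le\frac{k+1/9}{(1-\gamma)^{k-1}} .
\end{equation}

\emph{Proof of Eq.~\eqref{eq:short} in case (a).} Here, $B$ is a shortest source-sink path, with vertices $w_0,\dots,w_k$. Under the pure profile $B$, let $O$ be the random set of successful edges outside $B$. Call $i\in B$ \emph{bypassed} if $O\cup(B\setminus\{i\})$ connects the terminals, and let $\beta_i$ be the probability of this event.

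If the edge $w_{a-1}w_a$ is bypassed, then some connected component of $O$ contains vertices $w_b$ and $w_{b'}$ with $b<a\le b'$. Since $B$ is a shortest path, a component containing $w_b$ and $w_{b'}$ has at least $b'-b$ edges. Applying this to the first and last vertices of $B$ in each component, we find that at most $|O|$ edges are bypassed. Hence, $\sum_i\beta_i\le\mathbb E|O|\le\eta$.

An edge of $B$ is pivotal whenever it is not bypassed and the other edges of $B$ succeed. These two events are independent, so $I_i(B)\ge(1-\gamma)^{k-1}(1-\beta_i)$. Eq.~\eqref{eq:short} follows from
\[
\sum_{i\in B}\frac1{1-\beta_i}\le k+\frac{\eta}{1-\eta}\le k+\frac19 .
\]

\emph{Proof of Eq.~\eqref{eq:short} in case (b).} A task of $B$ is pivotal whenever the other tasks of $B$ succeed and all the tasks outside $B$ fail. Hence, $I_i(B)\ge(1-\gamma)^{n-1}\ge1-\eta$. Since now $k\eta\le1/10$, we get $R(B)\le k+k\eta/(1-\eta)\le k+1/9$.

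\emph{Comparison with a mixed profile.} Fix $v$ and a profile $q$ with $U(q)>0$. Let $S$ be its support and $s=|S|$. We look for a pure profile with utility at least $\frac9{10}U(q)$, and we may assume that $s\ge1$. We have $t(B)\ge(1-\gamma)^k\ge9/10$. Thus, if $R(q)\ge R(B)$, then $B$ is such a profile. From now on, we suppose that $R(q)<R(B)$. By Eq.~\eqref{eq:short}, this gives
\begin{equation}\label{eq:cheap}
R(q)<\tfrac{10}{9}\bigl(k+\tfrac19\bigr)<\tfrac54\,k .
\end{equation}
We distinguish three cases.

\begin{itemize}
\item \emph{$s\ge k+1$.} Condition on the outcomes of the tasks outside $S$, apply Lemma~\ref{lem:influence}, and average. This gives $\sum_{i\in S}I_i(q)\le s(1-\gamma)^{s-1}$. By the Cauchy--Schwarz inequality, $R(q)\ge s/(1-\gamma)^{s-1}$. This exceeds the right-hand side of Eq.~\eqref{eq:short}, a contradiction.

\item \emph{$s\le k$ and $S$ is not a minterm.} Then, $S$ contains no minterm. Let $r=\max\{1,k-s\}$. A task of $S$ can be pivotal only if at least $r$ tasks outside $S$ succeed. By a union bound, this has probability at most $\eta^r\le10^{-r}$. Hence, $R(q)\ge10^rs\ge5(r+s)\ge5k$, which contradicts Eq.~\eqref{eq:cheap}.

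\item \emph{$S$ is a minterm and $s=k$.} We show that $I_i(S)\ge I_i(q)$ for all $i\in S$. This is trivial for $k=1$, so let $k\ge2$. When all the tasks outside $S$ fail, the structure is the conjunction of the tasks in $S$. Therefore, as a function of $(\pi_l)_{l\in S}\in[0,1]^S$,
\[
I_i=(1-\gamma)^{n-k}\prod_{l\in S\setminus\{i\}}\pi_l+J_i ,
\]
where $J_i$ is the probability that $i$ is pivotal and some task outside $S$ succeeds. The function $J_i$ is multilinear with values in $[0,1/10]$, so its partial derivatives are at least $-1/10$.

At least two agents of $S$ have $I_i(q)>1/2$, as otherwise $R(q)\ge2k-1\ge3k/2$, against Eq.~\eqref{eq:cheap}. For each of these two, $\prod_{l\in S\setminus\{i\}}\pi_l(q)>2/5$. Multiplying the two inequalities, we get $\prod_{l\in S}\pi_l(q)>4/25$. Consequently, at every point that is coordinatewise at least $\pi(q)$, and for all distinct $i,l\in S$,
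\[
\frac{\partial I_i}{\partial\pi_l}\ge\frac9{10}\cdot\frac4{25}-\frac1{10}>0 .
\]
Raising every $\pi_l$ with $l\in S$ to $1-\gamma$ thus gives $I_i(S)\ge I_i(q)$. It follows that $P(S)\le P(q)$. Since also $t(S)\ge t(q)$, we have $U(S)\ge U(q)$.
\end{itemize}
This proves that $\OPT^{\textsc p}(v)\ge\frac9{10}\OPT^{\textsc m}(v)$ for every $v>0$.
\end{proof}

\end{document}
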